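# Estimating detection effects and relative abundances in microbiome experiments without reference communities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequencing detects some microbial taxa much more readily than others. The standard correction uses reference communities of known composition, which cannot be built for most taxa. We show that mixtures of a study's own specimens can take their place. In the measurement error model of Clausen and Willis, we give a necessary and sufficient condition for such mixtures to identify all detection effects under unknown contamination. Three additional samples then identify every parameter of the model, and no smaller design does. We also determine the statistical cost of having no reference. Suppose that $n$ pairs of specimens are sequenced separately and mixed, at depth $m$, and that a specimen effectively contains $S$ of the $J$ taxa. The minimax mean squared error for the detection effects is of order

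$$\min\Big\{1,\ \frac{JS}{nm}\min\big\{S,(1+S/m)^2\big\}\Big\}+e^{-\Theta(n/J)}.$$

Over all adaptive mixing designs with $N$ reads, it is of order $\min\{1,JS/N\}$. Our estimators allow compositions on the boundary of the simplex, and root-$n$ consistency needs only a model for the mean.

## 1 Introduction

The proportion of sequencing reads assigned to a taxon can be far from that taxon's true relative abundance. McLaren et al. (2019) showed that much of the discrepancy is explained by one multiplicative detection effect per taxon. Because reads are normalized within samples, these effects do not cancel when specimens are compared, and they can reverse the sign of a comparison (McLaren et al., 2022). Recovering true relative abundances therefore requires estimating the detection effects.

Existing work follows two main routes. The first estimates detection effects from taxon-specific ground truth, either mock communities (McLaren et al., 2019; Shelton et al., 2023) or a separate assay for each taxon (Williamson et al., 2022). Clausen and Willis (2022) placed this approach in a semiparametric model that also covers contamination, dilution and mixing. They proved identifiability for three designs, each of which obtains its detection effects from known compositions or a reference measurement. This route does not reach taxa that cannot be cultured or individually assayed.

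The second route changes the target. One can estimate the part of the bias that accumulates over PCR cycles (Silverman et al., 2021), differences in bias between batches (Austin et al., 2025), or contrasts from which the bias cancels (Clausen et al., 2024).

In this paper, we estimate the full detection effects when no composition is known. The only input besides sequencing is the ability to mix specimens in known proportions. When equal amounts of two specimens are mixed, the more detectable specimen supplies more than half of the reads. Its share can be recovered by also sequencing the two specimens separately, and this gives one linear equation for the reciprocal detection efficiencies. We obtain three results from this observation.

1. **Identifiability.** For designs in which each specimen is also sequenced alone, we characterize exactly when mixtures identify the detection effects. We also find a smallest design that identifies the whole model (Theorem 1).
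2. **Estimation.** Each new specimen brings $J-1$ unknown proportions, so this is an incidental parameter problem (Neyman and Scott, 1948). We construct estimating functions that remove these parameters exactly. They give root-$n$ estimators even with one read per sample (Theorems 2 and 3).
3. **Optimality.** We determine the minimax risk as a function of sample size, depth, richness and number of taxa. We also show that mixing in pairs is rate-optimal among all adaptive designs (Theorems 4 and 5).

Mixtures of natural specimens have been used to benchmark sequencing pipelines (Parsons et al., 2015; Olson et al., 2020), and that work recognizes that a specimen's share of the reads may differ from its share of the mixture. In X-ray diffraction, Zevin (1977) used the sum-to-one constraint to analyze several unknown samples without standards, from intensities that are comparable across samples. Blind gain calibration instead uses subspace or sparsity assumptions on the signals (Li et al., 2015). We know of no earlier identifiability criterion or minimax theory for calibration from mixtures.

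We state the model in Section 2, then treat identifiability (Section 3), estimation (Section 4), inference (Section 5) and optimality (Section 6). Section 7 discusses limitations. Proofs are in the Supporting Information (SI Sections 8–10).

## 2 A measurement error model for mixed specimens

We write $\circ$ for element-wise multiplication, and division and exponentiation of vectors are also element-wise. The Euclidean norm is $\|\cdot\|$, and $\mathbf 1^\perp$ is the set of vectors whose entries sum to zero.

Specimen $k$ has an unknown composition $p_k$ in the closed simplex of $\mathbb R^J$, where $J\ge2$. Sample $i$ is a mixture of specimens with known weights $Z_{ik}\ge 0$, $\sum_kZ_{ik}=1$, diluted by a known factor $d_i>0$. Its expected reads are

$$\mu_i=e^{\gamma_i}\,e^{\beta}\circ\Big(\sum_k Z_{ik}p_k+d_i\,c\Big).\tag{1}$$

The sample intensity $\gamma_i$, the detection effects $\beta\in\mathbb R^J$ and the contamination $c\in\mathbb R^J_{\ge0}$ are unknown. This is the model of Clausen and Willis (2022) with one protocol and one contaminant, whose contribution $e^{\tilde\gamma}\tilde p$ we write as $e^\beta\circ c$. Since $\beta$ is defined only up to an additive constant, we put

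$$u=e^{-\beta},\qquad \textstyle\sum_j u_j=J .$$

For estimation we use *triples*. A triple consists of two specimens $A$ and $B$, drawn independently from an unknown population $P$, and their 1:1 mixture $M$, all undiluted. The contamination $c$ is common within a triple but may differ between triples. Define

$$x_A=\frac{e^\beta\circ(p_A+c)}{1+\|c\|_1},\qquad x_B=\frac{e^\beta\circ(p_B+c)}{1+\|c\|_1},\qquad x_M=\frac{x_A+x_B}2,\qquad \delta=\frac{x_A-x_B}{2}.$$

Whatever the contamination,

$$u\cdot x_A=u\cdot x_B=u\cdot x_M=1,\qquad u\cdot\delta=0.\tag{2}$$

The expected read proportions of each sample are $q=x/\|x\|_1$. We observe proportions $Y_A,Y_B,Y_M$ from $n$ independent triples, under the following assumptions.

**(A) Mean model.** Given the specimens, $Y_A,Y_B,Y_M$ are independent, lie in the simplex, and have means $q_A,q_B,q_M$.

**(B) Effective depth.** Given the specimens, each sample satisfies $\operatorname{Cov}(Y)\preceq \operatorname{diag}(q)/m$, where $m\ge1$.

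**(C) Parameter class.** For a constant $L\ge36$ and an integer $1\le S\le J/2$:

- $u$ lies in $\mathcal U=\{v\in[1/L,L]^J:\sum_jv_j=J\}$;
- $\max_jp_j\le L/S$ almost surely, and $\operatorname{Var}_P(h\cdot p)\ge\|h\|^2/(LSJ)$ for all $h\in\mathbf 1^\perp$;
- $\max_jc_j\le L/S$ and $\|c\|_1\le L$ in every triple.

Multinomial sampling of $m$ reads satisfies (B). For $m=1$, (B) follows from (A), because $(h\cdot Y)^2\le\sum_jh_j^2Y_j$. The case $m=1$ therefore allows arbitrary overdispersion and dependence among taxa.

Under (C), $1/(2LS)\le \mathbb E\|p\|^2\le L/S$. Thus $S$ is, up to constants, the inverse Simpson index, or the effective number of taxa in one specimen. Zero abundances are allowed. For bounded contamination, every population whose covariance is nonsingular on $\mathbf 1^\perp$ satisfies (C) with $S=1$ and some $L$.

Throughout, $C$ denotes a positive constant that depends only on $L$ and may change between occurrences.

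## 3 Model identifiability

We call a parameter *identified* at a point of the parameter space if every point giving the same means (1) has the same value of that parameter.

**Theorem 1.** *Consider $K$ specimens, all of unknown composition.*

*(a) Suppose that each specimen is sequenced alone, that the remaining samples are arbitrary mixtures, and that all $d_i=1$. Then $\beta$ is identified if and only if*

$$\operatorname{span}\{p_k-p_l:\ Z_{ik}Z_{il}>0\text{ for some }i\}=\mathbf 1^\perp.\tag{3}$$

*(b) Suppose that each specimen is sequenced alone and undiluted, and that one pool $\bar p=\sum_kz_kp_k$, with all $z_k>0$, is sequenced at three distinct dilutions $1,d',d''$. If $p_1,\dots,p_K$ span $\mathbb R^J$ and $c$ is not a multiple of $\bar p$, then $\beta$, $c$, all $\gamma_i$ and all $p_k$ are identified.*

*(c) If $p_1,\dots,p_K$ do not span $\mathbb R^J$, no design identifies $\beta$. No design with at most $K+2$ samples identifies $(\beta,c,p_1,\dots,p_K)$ throughout a nonempty open set of parameters.*

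By (a), one pooled sample identifies the detection effects of all taxa whenever any design can. By (b) and (c), $K+3$ samples are necessary and sufficient for the whole model. The dilution analysis of Clausen and Willis (2022) assumes a taxon known to be absent from the contaminant. Part (b) needs no such taxon.

## 4 Estimation and optimization

Substituting observed proportions into a nonlinear identifying equation would create a bias that persists as $n$ grows. We instead use functions that are linear in each sample separately. For a trial value $v$ of $u$, let

$$\psi(v)=(v\cdot Y_M)\big\{(v\cdot Y_B)Y_A+(v\cdot Y_A)Y_B\big\}-2(v\cdot Y_A)(v\cdot Y_B)Y_M .$$

A second function is more accurate at high depth. It uses conditionally independent duplicates $Y_A',Y_B',Y_M'$ that also satisfy (A) and (B). Let

$$H=(Y_A-Y_M)Y_B^T+(Y_B-Y_M)Y_A^T,\qquad \varphi(v)=-H'^{\,T}Hv,$$

where $H'$ is computed from the duplicates. Under multinomial sampling, duplicates are obtained by splitting the reads of each sample in two.

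Write $\mathbb E_*$ for expectation given the specimens, and put $\Delta=q_A-q_B$ and $s=(\|x_A\|_1\|x_B\|_1\|x_M\|_1)^{-1}$.

**Lemma 1.** *Under (A),*

$$\mathbb E_*\psi(v)=2s\,(v\cdot\delta)\{(v\cdot\delta)x_M-(v\cdot x_M)\delta\},\qquad \mathbb E_*H=-\frac{\Delta\,\delta^T}{\|x_M\|_1}.\tag{4}$$

*Consequently $\mathbb E_*\psi(u)=\mathbb E_*\varphi(u)=0$, and for every $v$,*

$$(u-v)\cdot\mathbb E_*\psi(v)=2s\,(v\cdot\delta)^2,\qquad (u-v)\cdot\mathbb E_*\varphi(v)=\frac{\|\Delta\|^2(v\cdot\delta)^2}{\|x_M\|_1^2}.\tag{5}$$

Both functions are thus unbiased at the truth. By (5), their means point toward the truth from every trial value. This permits a one-pass algorithm with no pilot estimate. Let $g_t$ be $\psi$ or $\varphi$ computed from triple $t$, and set

$$v_0=\mathbf 1,\qquad v_t=\operatorname{Proj}_{\mathcal U}\{v_{t-1}+\eta_t\,g_t(v_{t-1})\},\qquad \hat\beta=-\log v_n.\tag{6}$$

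The step sizes $\eta_t$ depend only on $(n,m,J,S,L)$ and are given in SI Section 9.

**Theorem 2.** *Suppose that (A)–(C) hold.*

*(a) With $g_t=\psi$,*

$$\frac1J\mathbb E\|\hat\beta-\beta\|^2\le C\Big\{\frac{JS^2}{nm}+e^{-n/(CJ)}\Big\}.$$

*(b) With duplicates, $J\ge3$ and $g_t=\varphi$,*

$$\frac1J\mathbb E\|\hat\beta-\beta\|^2\le C\Big\{\frac{JS(1+S/m)^2}{nm}+e^{-n/(CJ)}\Big\}.$$

Neither estimator requires an estimate of the contamination or of any composition. The loss also has a direct meaning for relative abundances. Calibrating with $\hat\beta$ in place of $\beta$ changes each log-ratio of abundances by a difference of two entries of $\hat\beta-\beta$.

## 5 Inference for $p$ and $\beta$

The compositions do not appear in $\psi$, so zero abundances create no boundary problem. Let $\bar\psi_n$ be the average of $\psi$ over the triples, and let $\tilde u$ minimize $\|\bar\psi_n(v)\|$ over $\mathcal U$. With $\Pi$ the projection onto $\mathbf 1^\perp$ and $+$ the Moore–Penrose inverse, define

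$$\Gamma=2\,\mathbb E(s\,\delta\delta^T),\qquad G=(\Gamma\Pi)^+,\qquad \Omega=\mathbb E\,\psi(u)\psi(u)^T.$$

**Theorem 3.** *Suppose that $J$ is fixed, the triples are identically distributed, (A) and (C) hold, and $1/L<u_j<L$ for all $j$.*

*(a) $\sqrt n(\tilde u-u)$ converges in distribution to $N(0,G\Omega G^T)$. The covariance is estimated consistently by replacing $\Gamma$ with minus the Jacobian of $\bar\psi_n$ at $\tilde u$, and $\Omega$ with the average of $\psi(\tilde u)\psi(\tilde u)^T$.*

*(b) Suppose also that the conditions of Theorem 1(b) hold, and that each of its $K+3$ samples is sequenced in $n$ independent, identically distributed replicates with mean proportions $\mu_i/\|\mu_i\|_1$. Let these replicates be independent across samples and of the triples. Then the plug-in estimators of $c$ and $p_1,\dots,p_K$ given by (7) and (8) are root-$n$ consistent and asymptotically normal, possibly with singular covariance. This holds whether or not the $p_k$ have zero entries.*

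Wald intervals for $\beta=-\log u$ follow by the delta method.

## 6 Optimal rates and designs

### 6.1 Sample size and sequencing depth

Let each sample in $n$ triples consist of $m$ multinomial reads. Define

$$\mathcal R(n,m)=\inf_{\hat\beta}\ \sup_{\text{(C)}}\ \frac1J\mathbb E\|\hat\beta-\beta\|^2,\qquad V=\frac{JS}{m}\min\big\{S,(1+S/m)^2\big\}.$$

**Theorem 4.** *For all positive integers $n,m,J,S$ with $S\le J/2$,*

$$\frac1C\Big\{\min\Big(1,\frac Vn\Big)+e^{-4n/J}\Big\}\ \le\ \mathcal R(n,m)\ \le\ C\Big\{\min\Big(1,\frac Vn\Big)+e^{-n/(CJ)}\Big\}.$$

*The lower bound holds even when contamination is known to be absent.*

The rate has two transitions. Their locations depend on the richness of one specimen and not on the total number of taxa.

| Depth | Order of $V/n$ | Attained by |
|---|---|---|
| $1\le m\le\sqrt S$ | $JS^2/(nm)$ | $\psi$ |
| $\sqrt S\le m\le S$ | $JS^3/(nm^3)$ | $\varphi$ |
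| $m\ge S$ | $JS/(nm)$ | $\varphi$ |

The exponential term shows that no depth can compensate for having fewer than order $J$ specimens. Taking $m=1$ in Theorems 2(a) and 4 shows that the minimax risk under the mean model (A), with no further assumption on the noise, is of order $\min(1,JS^2/n)$.

### 6.2 Comparing experimental designs

Larger pools, unequal proportions or an adaptive choice of specimens might be expected to improve on triples. To address this, give the experimenter an unlimited supply of independent specimens from $P$ and a budget of $N$ reads. Before each read, the experimenter may choose any mixture of finitely many specimens and any dilution, using all earlier reads. The read is drawn with probabilities proportional to (1). Let $\mathcal R^*(N)$ be the minimax risk over (C), with the infimum taken over all such designs and all estimators.

**Theorem 5.** *For all positive integers $N,J,S$ with $S\le J/2$,*

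$$\frac1C\min\Big(1,\frac{JS}N\Big)\le\mathcal R^*(N)\le C\min\Big(1,\frac{JS}{N}\Big).$$

*The upper bound is attained by nonadaptive triples with $m=S$.*

An uncontaminated mock community containing all $J$ taxa in equal amounts would give the usual multinomial rate $J/N$. Doing without it multiplies the required number of reads by a factor of order $S$.

## 7 Discussion

Under the model of Clausen and Willis, detection effects and true relative abundances can be recovered without knowing the abundance of any taxon in any specimen. Variation between specimens supplies the information that a mock community would otherwise provide. Unknown contamination does not change the optimal rate for the detection effects.

The method does require known mixing proportions, and hence a measurement of total amount, such as a total cell count. Some such input is unavoidable: rescaling the taxa turns a mixture into another mixture of the rescaled specimens, with different weights. In the absence of contamination, a noisy but unbiased measurement of the totals still gives an unbiased estimating function (SI Section 9.1). Mixing must take place before the laboratory steps whose bias is to be estimated.

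Our results have other limitations. A taxon that is rare in every specimen has little influence on any specimen's share of the reads, and it satisfies (C) only with large $L$. We have not optimized the dependence on $L$, and the constants in the two exponents of Theorem 4 differ. Algorithm (6) uses $S$ and $L$ to set its step sizes. Finally, the results are theoretical, and we have not evaluated the design in a laboratory.

## 8 SI: Identifiability

### 8.1 Detection effects: proof of Theorem 1(a)

Put $x_k=e^\beta\circ(p_k+c)/(1+\|c\|_1)$. Then $u\cdot x_k=1$ and $\mu_i\propto\sum_kZ_{ik}x_k$.

Suppose that (3) holds and that primed parameters give the same means. The unmixed samples give $x_k'\propto x_k$. Since $u'\cdot x_k'=1$, we have $x_k'=x_k/r_k$, where $r_k=u'\cdot x_k>0$. For each sample $i$ there is therefore a $\lambda>0$ with

$$\sum_kZ_{ik}\,x_k/r_k=\lambda\sum_kZ_{ik}\,x_k .$$

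Inner products with $u$ and with $u'$ give $\sum_kZ_{ik}/r_k=\lambda$ and $1=\lambda\sum_kZ_{ik}r_k$. Hence

$$\Big(\sum_kZ_{ik}/r_k\Big)\Big(\sum_kZ_{ik}r_k\Big)=1 .$$

This is the equality case of the Cauchy–Schwarz inequality, so $r_k=r_l$ whenever $Z_{ik}Z_{il}>0$. Now

$$r_k-r_l=\frac{(u'/u)\cdot(p_k-p_l)}{1+\|c\|_1}.$$

By (3), $u'/u$ is constant, and the normalization gives $u'=u$.

Conversely, suppose that (3) fails. Choose a nonconstant $h$ orthogonal to the span in (3), and let $u'\propto u\circ(\mathbf 1+\varepsilon h)$ for small $\varepsilon>0$. Then $u'\ne u$, and $r_k=u'\cdot x_k$ is constant on the support of each row of $Z$. Set $c'=0$ and $p_k'=u'\circ x_k/r_k$. This gives $x'_k=x_k/r_k$, so each mean changes only by a scalar factor, which $\gamma_i'$ absorbs. ∎

### 8.2 Contamination and compositions: proof of Theorem 1(b)

The undiluted samples satisfy (3), so $u$ is identified. Hence $y=u\circ\mu/(u\cdot\mu)$ is identified for every sample. With $\kappa=\|c\|_1$, its values for specimen $k$ and for the pool at dilution $d$ are

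$$y_k=\frac{p_k+c}{1+\kappa},\qquad y(d)=\frac{\bar p+dc}{1+d\kappa}.$$

Therefore

$$y(1)-y(d)=\frac{(d-1)(\kappa\bar p-c)}{(1+\kappa)(1+d\kappa)},$$

which is nonzero for $d\neq1$. It follows that

$$\frac{\{y(1)-y(d')\}\cdot\{y(1)-y(d'')\}}{\|y(1)-y(d'')\|^2}=\frac{(d'-1)(1+d''\kappa)}{(d''-1)(1+d'\kappa)}.\tag{7}$$

The right side is an invertible fractional linear function of $\kappa$, so $\kappa$ is identified. Then

$$c=\frac{(1+d'\kappa)y(d')-(1+\kappa)y(1)}{d'-1},\qquad p_k=(1+\kappa)y_k-c,\tag{8}$$

and (1) determines each $\gamma_i$. ∎

### 8.3 Minimality: proof of Theorem 1(c)

Suppose that $h\ne0$ is orthogonal to every $p_k$. Then $h$ is nonconstant. For small $\varepsilon>0$, put $r=\mathbf 1+\varepsilon h$ and take $p_k'=r\circ p_k$, $c'=r\circ c$ and $u'\propto r\circ u$. Each $p'_k$ lies in the simplex. In any design, every mean is unchanged up to a scalar factor, while $\beta'\ne\beta$.

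For the second claim, the parameter $(\beta,c,p_1,\dots,p_K)$ has dimension $(K+2)(J-1)+1$. Since the $\gamma_i$ are free, the means constrain it only through the vectors $\mu_i/\|\mu_i\|_1$. With at most $K+2$ samples, these define a continuous map into a space of dimension at most $(K+2)(J-1)$. By invariance of domain, this map is not injective on any nonempty open set. ∎

## 9 SI: Supporting theory for the proposed estimators

### 9.1 The estimating functions: proof of Lemma 1

By conditional independence, $\mathbb E_*\psi(v)$ is obtained by replacing each $Y$ with $q=x/\|x\|_1$. Put $\alpha=v\cdot x_M$ and $t=v\cdot\delta$. Since $x_A=x_M+\delta$ and $x_B=x_M-\delta$,

$$s^{-1}\mathbb E_*\psi(v)=\alpha\{(\alpha-t)(x_M+\delta)+(\alpha+t)(x_M-\delta)\}-2(\alpha^2-t^2)x_M=2t(tx_M-\alpha\delta).$$

Next, $q_M=wq_A+(1-w)q_B$ with $w=\|x_A\|_1/(2\|x_M\|_1)$. Thus $q_A-q_M=(1-w)\Delta$ and $q_B-q_M=-w\Delta$, which gives

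$$\mathbb E_*H=\Delta\{(1-w)q_B-wq_A\}^T=-\Delta\delta^T/\|x_M\|_1 .$$

This proves (4), and shows that $\mathbb E_*\varphi(v)=-\|\Delta\|^2(v\cdot\delta)\delta/\|x_M\|_1^2$. The remaining claims follow from (2) and the identity $v\cdot\psi(v)=0$. ∎

**Note (noisy totals).** Suppose that $c=0$ and that unknown total amounts $t_A,t_B$ are mixed, so that $x_M=zx_A+(1-z)x_B$ with $z=t_A/(t_A+t_B)$. Let $T_A,T_B$ be unbiased measurements of these amounts, conditionally independent of the reads. Define

$$\psi_T(v)=(v\cdot Y_M)\{T_A(v\cdot Y_B)Y_A+T_B(v\cdot Y_A)Y_B\}-(T_A+T_B)(v\cdot Y_A)(v\cdot Y_B)Y_M.$$

The same substitution gives $\mathbb E_*\psi_T(u)=0$ and

$$(u-v)\cdot\mathbb E_*\psi_T(v)=s(t_A+t_B)z(1-z)\{v\cdot(x_A-x_B)\}^2.$$

### 9.2 Preliminaries

The first lemma uses the two-phase step sizes of Stich (2019). We include a proof because $\mathbb E\psi$ need not be a gradient.

**Lemma 2.** *Let $g_1,\dots,g_n$ be independent random functions, and put $D_t(v)=(u-v)\cdot\mathbb Eg_t(v)$. Suppose that for some $0<a\le b$, all $t$ and all $v\in\mathcal U$,*

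$$D_t(v)\ge a\|v-u\|^2,\qquad \mathbb E\|g_t(v)\|^2\le\sigma^2+bD_t(v).$$

*Let $\omega=b/a$ and $n_1=\lfloor n/2\rfloor$. Take $\eta_t=1/b$ for $t\le n_1$, and $\eta_{n_1+t}=2/\{a(2\omega+t)\}$ for $t\geq 1$. Then the iterates (6) satisfy*

$$\mathbb E\|v_n-u\|^2\le e^{-n_1/\omega}\|v_0-u\|^2+\frac{8\sigma^2}{a^2n}.$$

*Proof.* Let $r_t=\mathbb E\|v_t-u\|^2$. Projection onto $\mathcal U$ does not increase the distance to $u$, and $\eta_tb\le1$. Hence

$$r_t\le r_{t-1}-(2\eta_t-b\eta_t^2)\,\mathbb ED_t(v_{t-1})+\eta_t^2\sigma^2\le(1-a\eta_t)r_{t-1}+\eta_t^2\sigma^2 .$$

The first phase gives $r_{n_1}\le e^{-n_1/\omega}r_0+\sigma^2/(ab)$. In the second phase,

$$(2\omega+t)^2r_{n_1+t}\le(2\omega+t-1)^2r_{n_1+t-1}+4\sigma^2/a^2 .$$

Summing up to $t=n-n_1\ge n/2$ yields

$$r_n\le e^{-n_1/\omega}r_0+\frac{4(\omega+t)\sigma^2}{a^2(2\omega+t)^2}\le e^{-n_1/\omega}r_0+\frac{8\sigma^2}{a^2n}.\qquad∎$$

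**Lemma 3.** *Under (C), the following hold.*

*(i) For each sample in a triple, $1/L\le\|x\|_1\le L$, and $\max_jq_j$, $\|q\|^2$ and $\|x\|^2$ are at most $C/S$.*

*(ii) $\operatorname{Var}_P\{(v/u)\cdot p\}\ge\|v-u\|^2/(CSJ)$ for $v\in\mathcal U$.*

*(iii) If $J\ge3$, then $\operatorname{tr}\operatorname{Cov}(q_A)\ge1/(CS)$.*

*Proof.* (i) The vector $u\circ x$ lies in the simplex and has entries at most $2L/S$. The claims follow from $1/L\le u_j\le L$.

(ii) By (C), the variance is at least

$$\min_\alpha\frac{\|v/u-\alpha\mathbf 1\|^2}{LSJ}\ge\min_\alpha\frac{\|v-\alpha u\|^2}{L^3SJ}.$$

Since $\mathbf 1\cdot(v-\alpha u)=(1-\alpha)J$, we have $|1-\alpha|\le\|v-\alpha u\|/\sqrt J$. Together with $\|u\|\le L\sqrt J$, this gives $\|v-u\|\le(1+L)\|v-\alpha u\|$.

(iii) Let $h$ be orthogonal to $\mathbf 1$ and $u$. Then

$$\operatorname{Var}(h\cdot q_A)=\min_\alpha\mathbb E\{(h-\alpha\mathbf 1)\cdot q_A\}^2\ge\frac1{L^2}\min_\alpha\operatorname{Var}\{(h-\alpha\mathbf 1)\cdot x_A\}.$$

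By (C), this is at least

$$\min_{\alpha,\alpha'}\frac{\|h-\alpha\mathbf 1-\alpha'u\|^2}{CSJ}=\frac{\|h\|^2}{CSJ}.$$

Such vectors $h$ form a space of dimension at least $J-2\ge J/3$. ∎

For $v\in\mathcal U$ and any $h$, assumption (B) and Lemma 3(i) give

$$0\le v\cdot Y\le L,\qquad \operatorname{Var}_*(v\cdot Y)\le\frac Cm,\qquad \operatorname{tr}\operatorname{Cov}_*(Y)\le\frac1m,\qquad \operatorname{Var}_*(h\cdot Y)\le\frac{C\|h\|^2}{mS}.\tag{9}$$

With $\rho=1/S+1/m$, they also give

$$\mathbb E_*(h\cdot Y)^2\le C\|h\|^2/S,\qquad \mathbb E_*\|Y\|^2\le C\rho.\tag{10}$$

### 9.3 Risk bounds: proof of Theorem 2

Put $F_A=(v/u)\cdot p_A$ and $F_B=(v/u)\cdot p_B$, so that

$$v\cdot\delta=\frac{F_A-F_B}{2(1+\|c\|_1)}.$$

**Part (a).** By (5) and Lemma 3,

$$D_t(v)\ge\mathbb E(v\cdot\delta)^2/C\ge\|v-u\|^2/(CSJ).$$

By (4) and Lemma 3(i), $\|\mathbb E_*\psi(v)\|^2\le C(v\cdot\delta)^2/S$.

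The function $\psi(v)$ is a linear combination of three terms $\xi Y$, where $\xi$ is the product of the inner products of $v$ with the other two samples. By independence and (9),

$$\operatorname{tr}\operatorname{Cov}_*(\xi Y)=\mathbb E_*\xi^2\,\operatorname{tr}\operatorname{Cov}_*(Y)+\operatorname{Var}_*(\xi)\|q\|^2\le C/m .$$

Hence $\mathbb E\|\psi(v)\|^2\le C/m+(C/S)D_t(v)$. Lemma 2 applies with

$$a=\frac1{CSJ},\qquad b=\frac CS,\qquad \sigma^2=\frac Cm .$$

Part (a) follows, since $\|v_0-u\|^2\le L^2J$ and $\|\hat\beta-\beta\|\le L\|v_n-u\|$.

**Part (b).** The pairs $(q_A,F_A)$ and $(q_B,F_B)$ are independent and identically distributed. Centering them and expanding gives

$$\mathbb E\|\Delta\|^2(F_A-F_B)^2=2\,\mathbb E\big\{\|q_A-\mathbb Eq_A\|^2(F_A-\mathbb EF_A)^2\big\}+2\operatorname{tr}\operatorname{Cov}(q_A)\operatorname{Var}(F_A)+4\|\operatorname{Cov}(q_A,F_A)\|^2 .$$

Keeping only the middle term, and using (5) and Lemma 3, we obtain

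$$D_t(v)\ge\|v-u\|^2/(CS^2J).$$

For the second moment, the conditional independence of $H$ and $H'$ gives

$$\mathbb E_*\|\varphi(v)\|^2=\frac{(v\cdot\delta)^2}{\|x_M\|_1^2}\,\mathbb E_*\|H'^{\,T}\Delta\|^2+\mathbb E_*\operatorname{tr}\{H'^{\,T}\operatorname{Cov}_*(Hv)H'\}.$$

Each of $H$ and $H'$ is a signed sum of four matrices $Y_1Y_2^T$ with conditionally independent factors. For a unit vector $h$, (9) and (10) give

$$\operatorname{Var}_*\{(h\cdot Y_1)(v\cdot Y_2)\}\le L^2\operatorname{Var}_*(h\cdot Y_1)+(h\cdot q_1)^2\operatorname{Var}_*(v\cdot Y_2)\le\frac{C}{mS}.$$

Thus $\operatorname{Cov}_*(Hv)\preceq CI/(mS)$. From (10) we also have

$$\mathbb E_*\|H'\|_F^2\le C\rho^2,\qquad \mathbb E_*\|H'^{\,T}\Delta\|^2\le C\rho\|\Delta\|^2/S .$$

Lemma 2 therefore applies with

$$a=\frac1{CS^2J},\qquad b=\frac{C\rho}S,\qquad\sigma^2=\frac{C\rho^2}{mS}.$$

These values give $\sigma^2/(a^2J)=CJS(1+S/m)^2/m$ and $\omega=CJ(1+S/m)$.

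If $m\ge S$, then $e^{-n_1/\omega}\le Ce^{-n/(CJ)}$. If $m<S$, then

$$e^{-n_1/\omega}\le C\omega/n\le CJS(1+S/m)^2/(nm).$$

This proves (b). ∎

### 9.4 Convergence in distribution: proof of Theorem 3

The function $\psi$ is quadratic in $v$, with bounded coefficients. Hence $\bar\psi_n$ and its Jacobian converge to their means at rate $n^{-1/2}$, uniformly on $\mathcal U$. The lower bound on $D_t$ in Section 9.3 implies $\|\mathbb E\psi(v)\|\ge a\|v-u\|$. Since $\|\bar\psi_n(\tilde u)\|\le\|\bar\psi_n(u)\|=O_P(n^{-1/2})$, we get $\tilde u-u=O_P(n^{-1/2})$.

By (4), $\mathbb E\psi(v)=-\Gamma(v-u)+O(\|v-u\|^2)$. Thus, for $v-u=O_P(n^{-1/2})$,

$$\bar\psi_n(v)=\bar\psi_n(u)-\Gamma(v-u)+O_P(1/n).$$

Since $(v-u)^T\Gamma(v-u)=D_t(v)$ and $u$ is in the relative interior of $\mathcal U$, the matrix $\Gamma$ is injective on $\mathbf 1^\perp$. As $\Gamma$ is symmetric and $\Gamma u=0$, it maps $\mathbf 1^\perp$ onto $u^\perp$, which contains $\bar\psi_n(u)$.

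The point $v^*=u+G\bar\psi_n(u)$ therefore satisfies $\bar\psi_n(v^*)=O_P(1/n)$, and it lies in $\mathcal U$ with probability tending to one. By minimality, $\bar\psi_n(\tilde u)=O_P(1/n)$, and so $\tilde u=v^*+O_P(1/n)$. The central limit theorem gives the limit in (a).

The estimate of $\Gamma\Pi$ has rank at most $J-1$ and converges to a matrix of rank $J-1$. Its Moore–Penrose inverse therefore converges to $G$. The estimate of $\Omega$ is consistent by the law of large numbers.

For (b), replace $u$ with $\tilde u$ and each $\mu_i$ with the average of its replicate proportions. Equations (7) and (8) define a rational function of these quantities whose denominators are nonzero at the truth. The delta method applies. ∎

## 10 SI: Lower bounds

### 10.1 Preliminaries

Throughout this section $c=0$. We vary $u$ while fixing the distribution of the expected read proportions, so that unmixed specimens carry no information about $u$.

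**Lemma 4.** *Let $Q$ be a distribution on the simplex with $\max_jq_j\le1/S$ and $\mathbb E_Q(h\cdot q)^2\ge\|h\|^2/(16SJ)$ for all $h$. Let $u\in[4/5,6/5]^J$ have sum $J$, and let $P_u$ be the law of $p=u\circ q/(u\cdot q)$ for $q\sim Q$. Then $(u,P_u)$ satisfies (C). A specimen has $x=q/(u\cdot q)$ and expected read proportions $q$.*

*Proof.* We have $p_j\le3/(2S)$. For $h\in\mathbf 1^\perp$,

$$\operatorname{Var}(h\cdot p)=\min_\alpha\mathbb E\frac{\big[\{(h-\alpha\mathbf 1)\circ u\}\cdot q\big]^2}{(u\cdot q)^2}\ge\frac49\cdot\frac{\|h\|^2}{16SJ}=\frac{\|h\|^2}{36SJ}.$$

The last claim follows from $x=p/u$. ∎

In Sections 10.2 and 10.3, $Q$ is the law of $\mathbf 1_A/S$ for a uniformly random set $A$ of $S$ taxa. Writing $\bar h$ for the mean entry of $h$, the variance formula for simple random sampling gives

$$\mathbb E_Q(h\cdot q)^2=\bar h^2+\frac{J-S}{SJ(J-1)}\|h-\bar h\mathbf 1\|^2\ge\frac{\|h\|^2}{2SJ}.$$

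Let $J'=\lfloor J/2\rfloor$ and $0<\varepsilon\le1/5$. For $\theta\in\{-1,1\}^{J'}$, put

$$u^\theta=\mathbf 1+\varepsilon\sum_{l=1}^{J'}\theta_l(e_{2l-1}-e_{2l}).$$

Lemma 4 applies to each $u^\theta$. Let $\mathbb P_\theta$ be the resulting law of the data. Draw $\theta$ uniformly, and let $\mathrm{TV}_l$ be the total variation distance between the laws of the data given $\theta_l=1$ and given $\theta_l=-1$.

The two possible values of $\beta_{2l-1}$ differ by at least $2\varepsilon$. Assouad's argument (see Tsybakov, 2009) bounds the average risk of any estimator below by $\varepsilon^2\sum_l(1-\mathrm{TV}_l)/(2J)$. By the Cauchy–Schwarz inequality and $J'\ge J/3$,

$$\sum_l\mathrm{TV}_l^2\le J'/4\quad\Longrightarrow\quad\text{the minimax risk is at least }\varepsilon^2/12.\tag{11}$$

### 10.2 Arbitrary adaptive designs

Reveal the vector $q_k$ of every specimen. Their joint law does not depend on $\theta$. A read from a mixture with weights $z_k$ has distribution $\sum_kw_kq_k$, where $w_k\propto z_k/(u^\theta\cdot q_k)$.

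Let $\theta^l$ be $\theta$ with coordinate $l$ reversed. Under $\theta^l$, the weights are proportional to $w_kr_{kl}$, where

$$r_{kl}=\frac{u^\theta\cdot q_k}{u^{\theta^l}\cdot q_k}\in\Big[\frac23,\frac32\Big],\qquad |r_{kl}-1|\le\frac52\varepsilon\,|q_{k,2l-1}-q_{k,2l}|.$$

By data processing, the Kullback–Leibler divergence between the two laws of the read is at most the divergence between the two weight vectors. The latter equals

$$\log\sum_kw_kr_{kl}-\sum_kw_k\log r_{kl}\le\sum_kw_k(r_{kl}-1-\log r_{kl})\le\sum_kw_k(r_{kl}-1)^2 .$$

The weights $w_k$ do not depend on $l$, and $\sum_l(q_{k,2l-1}-q_{k,2l})^2\le\|q_k\|^2=1/S$. The divergences for one read therefore sum over $l$ to at most $25\varepsilon^2/(4S)$, whichever mixture is chosen. The chain rule gives

$$\sum_l\mathrm{KL}(\mathbb P_\theta\|\mathbb P_{\theta^l})\le\frac{25N\varepsilon^2}{4S}$$

for every adaptive design. By convexity and Pinsker's inequality, $\sum_l\mathrm{TV}_l^2\le25N\varepsilon^2/(8S)$. Taking $\varepsilon^2$ to be a small constant times $\min(1,JS/N)$ in (11), we obtain

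$$\mathcal R^*(N)\ge\min(1,JS/N)/C.\tag{12}$$

### 10.3 Triples at low depth

Assume $m\le S$. The data from a triple now follow a complicated mixture distribution. We reveal enough extra information to make this mixture tractable, and then apply the chi-squared method (Ingster and Suslina, 2003).

We use one elementary bound. If $X$ is a linear combination of independent uniform signs with variance $\nu$, then

$$\log\mathbb Ee^{tX^2}\le t\nu+2t^2\nu^2\qquad\text{whenever }|t|\nu\le1/4.\tag{13}$$

For $t\ge0$, this follows from the sub-Gaussian bound $\mathbb Ee^{tX^2}\le(1-2t\nu)^{-1/2}$. For $t<0$, it follows from $e^y\le1+y+y^2/2$ for $y\le0$ and from $\mathbb EX^4\le3\nu^2$.

**Step 1: the revealed information.** Let $A$ and $B$ be the supports of the two specimens. Choose a uniformly random matching between $A\setminus B$ and $B\setminus A$, and record it as a set of at most $S$ unordered pairs $\{j_i<j_i'\}$. Put $\xi_i=1$ if $j_i\in A$, and $\xi_i=-1$ otherwise. Given $A\cap B$ and the matching, the $\xi_i$ are independent uniform signs, because all orientations of the pairs are equally likely.

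Call each element of $A\cap B$ and each matched pair a *slot*, so that there are $S$ slots. A read from either specimen can be generated by choosing a slot uniformly, independently of $\xi$, and reporting that specimen's taxon in the slot. Let $T$ be the set of pairs chosen by the $2m$ reads of $A$ and $B$. Then $|T|\le2m$.

Let $\mathcal G$ consist of $A\cap B$, the matching and the chosen slots. Reveal $\mathcal F=(\mathcal G,(\xi_i)_{i\in T})$. This determines the reads of $A$ and $B$, and its law does not depend on $\theta$. Given $\mathcal F$, the remaining signs are independent and uniform.

**Step 2: the divergence for one triple.** The vector $\bar q=(q_A+q_B)/2$ is determined by $\mathcal G$. For $u=u^\theta$, Lemma 4 gives

$$q_M=\frac{(u\cdot q_B)q_A+(u\cdot q_A)q_B}{u\cdot q_A+u\cdot q_B}=\bar q-\frac{X}{4S^2\,u\cdot\bar q}\sum_i\xi_i(e_{j_i}-e_{j_i'}),$$

where $X=\sum_ia_i\xi_i$ and $a_i=u_{j_i}-u_{j_i'}$, so that $|a_i|\le2\varepsilon$.

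Let $\chi^2$ be the chi-squared divergence of the law of ($\mathcal F$, reads of $M$) under $u^\theta$ from its law under $u=\mathbf 1$. In the latter case $q_M=\bar q$. Let $\xi'$ be a conditionally independent copy of $\xi$ given $\mathcal F$, and put

$$X'=\sum_ia_i\xi_i',\qquad \zeta_i=\xi_i\xi_i',\qquad R=\sum_i\zeta_i .$$

Since $\bar q_j=1/(2S)$ on the matched taxa,

$$1+\chi^2=\mathbb E\Big\{\sum_{j:\bar q_j>0}\frac{q_{Mj}(\xi)\,q_{Mj}(\xi')}{\bar q_j}\Big\}^m=\mathbb E\Big\{1+\frac{RXX'}{4S^3(u\cdot\bar q)^2}\Big\}^m\le\mathbb E\,e^{\lambda RXX'},$$

where $\lambda=m/\{4S^3(u\cdot\bar q)^2\}\le m/(2S^3)$.

**Step 3: bounding the exponential moment.** Condition on $\mathcal G$. Then $\xi$ is uniform and independent of $\zeta$. The $\zeta_i$ equal $1$ on $T$ and are independent uniform signs outside $T$.

Given $\zeta$, we have $XX'=X_+^2-X_-^2$, where $X_\pm=\sum_{i:\zeta_i=\pm1}a_i\xi_i$ are independent. Their variances satisfy

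$$\nu_++\nu_-\le4\varepsilon^2S,\qquad \nu_+-\nu_-=4\varepsilon^2\tilde R,\qquad\text{where }\tilde R=\sum_i\Big(\frac{a_i}{2\varepsilon}\Big)^2\zeta_i .$$

Since $|\lambda R|\nu_\pm\le2\varepsilon^2m/S\le1/4$, inequality (13) gives

$$\log\mathbb E\big(e^{\lambda RXX'}\mid\mathcal G,\zeta\big)\le4\lambda\varepsilon^2R\tilde R+32\lambda^2\varepsilon^4S^2R^2\le\lambda\varepsilon^2(3R^2+2\tilde R^2).$$

The last step uses $32\lambda\varepsilon^2S^2\le16\varepsilon^2\le1$.

Let $R_0$ and $\tilde R_0$ be the parts of $R$ and $\tilde R$ indexed outside $T$. Each is a linear combination of independent signs with variance at most $S$. Because $|T|\le2m$,

$$3R^2+2\tilde R^2\le40m^2+6R_0^2+4\tilde R_0^2 .$$

Moreover, $12\lambda\varepsilon^2S\le6\varepsilon^2\le1/4$. The Cauchy–Schwarz inequality and (13) now yield

$$\log\mathbb E\big(e^{\lambda RXX'}\mid\mathcal G\big)\le\lambda\varepsilon^2(40m^2+15S).$$

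The Kullback–Leibler divergence for one triple is therefore at most

$$\log(1+\chi^2)\le20\,\varepsilon^2\,m(m^2+S)/S^3 .$$

**Step 4: conclusion.** The mutual information $I(\theta;\text{data})$ is at most the average divergence of $\mathbb P_\theta$ from any fixed law. Pinsker's inequality and the independence of the $\theta_l$ give

$$\frac12\sum_l\mathrm{TV}_l^2\le\sum_lI(\theta_l;\text{data})\le I(\theta;\text{data})\le\frac{20\,n\,\varepsilon^2m(m^2+S)}{S^3}.$$

For $m\le S$, we have $V\le8JS^3/\{m(m^2+S)\}$. Taking $\varepsilon^2$ to be a small constant times $\min(1,V/n)$ in (11) gives

$$\mathcal R(n,m)\ge\min(1,V/n)/C\qquad(m\le S).\tag{14}$$

### 10.4 A bound that holds at every depth

Partition the taxa into groups with sizes in $[2S,4S)$. On a group of size $g$, define

$$f(i)=\cos\{\pi r(i-1/2)/g\},\qquad i=1,\dots,g,\quad r=1,\dots,g-1,$$

and extend these vectors by zero outside the group. They are orthogonal, have entries in $[-1,1]$, sum to zero, and have squared norm $g/2$. Let $\mathcal B$ be the collection of these vectors over all groups, so that $J/2\le|\mathcal B|\le J$.

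To draw from $Q$, choose $f\in\mathcal B$ uniformly, with group $E$. Independently choose $\tau\in\{-1,0,1\}$ with probabilities $1/4,1/2,1/4$. Put $q=(\mathbf 1_E+\tau f)/|E|$. Then $\max_jq_j\le1/S$. Writing $h_E$ for the restriction of $h$ to $E$ and $\bar h_E$ for its mean,

$$\mathbb E_Q(h\cdot q)^2=\sum_E\Big\{\frac{|E|-1}{|\mathcal B|}\,\bar h_E^2+\frac{\|h_E-\bar h_E\mathbf 1_E\|^2}{4|\mathcal B||E|}\Big\}\ge\frac{\|h\|^2}{16SJ}.$$

Let $U_1,\dots,U_J$ be independent, each with density $10\cos^2(5\pi x)$ on $[-1/10,1/10]$. This density has Fisher information $100\pi^2$ for location. Let $u$ be $\mathbf 1$ plus the vector obtained by centering $U$ within groups. Lemma 4 applies, and

$$u\cdot q=1+\tau\,(U\cdot f)/|E|.$$

Reveal the labels $(f,\tau)$ of the $2n$ specimens, which are independent of $U$. Call $f$ *unseen* if it never occurs with $\tau\ne0$. Given the labels, the reads depend on $U$ only through the values $U\cdot f$ for the vectors that are seen.

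Let $e$ be an unseen vector scaled to unit length, and let $U_\perp$ be the projection of $U$ orthogonal to $e$. Any estimator of $u\cdot e=U\cdot e$ has mean squared error at least $\mathbb E\operatorname{Var}(U\cdot e\mid U_\perp)$. We bound this as in the van Trees inequality (Gill and Levit, 1995). If $\ell$ is the derivative of the log density of $U$ in direction $e$, integration by parts gives

$$\mathbb E\big[\{U\cdot e-\mathbb E(U\cdot e\mid U_\perp)\}\,\ell(U)\big]=-1 .$$

Since $\mathbb E\ell(U)^2=100\pi^2$, the mean squared error is at least $1/(100\pi^2)$.

The expected number of unseen vectors is

$$|\mathcal B|\Big(1-\frac1{2|\mathcal B|}\Big)^{2n}\ge\frac J2\,e^{-4n/J}.$$

By orthogonality, every estimator $\hat u$ has $\mathbb E\|\hat u-u\|^2\ge Je^{-4n/J}/(200\pi^2)$. Clipping the entries of $\hat\beta$ to $[-\log L,\log L]$ does not increase its loss, and after clipping $\|e^{-\hat\beta}-u\|\le L\|\hat\beta-\beta\|$. Hence

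$$\mathcal R(n,m)\ge e^{-4n/J}/C\qquad\text{for every }m.\tag{15}$$

### 10.5 Proofs of Theorems 4 and 5

*Proof of Theorem 4.* For $m\le S$, the lower bound follows from (14) and (15). For $m\ge S$, we have $V\le4JS/m$, and triples form a design with $N=3nm$ reads. The lower bound then follows from (12) and (15).

For the upper bound, the loss of (6) never exceeds $(2\log L)^2$. If $S\le(1+S/m)^2$, apply Theorem 2(a). Otherwise $S\ge2$, $J\ge4$ and $m\ge2$. Form duplicates of $\lfloor m/2\rfloor\ge m/3$ reads each, and apply Theorem 2(b). ∎

*Proof of Theorem 5.* The lower bound is (12). If $N<3S$, the estimator $\hat\beta=0$ attains the upper bound. Otherwise use $n=\lfloor N/(3S)\rfloor$ triples with $m=S$. Then $V\le4J$ and $e^{-n/(CJ)}\le CJ/n$, so Theorem 4 bounds the risk by $C\min(1,JS/N)$. ∎
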